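\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newenvironment{pf}{\noindent\textsc{Proof}:\ }{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\bf Regenerative real trees\\ and the law of their height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Weill's classification of the regenerative measures on
rooted compact $\R$-trees: the infinite ones are the ``laws'' of L\'evy trees,
and those of mass one are the laws of Galton-Watson trees with exponential edge
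lengths. Both cases follow from a single functional equation for the tail $v$
of the height. This equation forces $v'=-\psi(v)$ for some branching mechanism
$\psi$, and it also shows that $v$ determines the measure. No local time has to
be constructed, and no limit theorem for branching processes or trees is used.
\end{abstract}

\section{Introduction}

If a Galton-Watson tree is cut at a fixed generation, the pieces above the cut
are, given their number, independent copies of the whole tree. Weill \cite{W}
found all the random compact $\R$-trees which behave in this way at every
level. The purpose of this note is to derive her result from an elementary
study of one monotone function of a real variable.

Let $\T$ be the space of rooted compact $\R$-trees, taken up to root-preserving
isometry, with the pointed Gromov-Hausdorff distance $d_{GH}$ and the Borel
$\sg$-field (see \cite{EPW}). For a tree $(\cT,d)$ with root $\rho$, we write
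$|\sg|=d(\rho,\sg)$, and $\cH(\cT)=\max_\sg|\sg|$ for the height. The
\emph{subtrees above level} $t>0$ are the closures of the connected components
of $\{\sg:|\sg|>t\}$, each rooted at its unique point of level $t$. By
compactness, only finitely many of them have height greater than a given $h>0$.
Their number is denoted by $Z(t,t+h)$.

Given a measure $\Theta$ on $\T$, we call
\[
v(t)=\Theta(\cH>t),\qquad t>0,
\]
its \emph{height tail}. We say that $\Theta$ is \emph{regenerative} if
$\Theta(\cH=0)=0$, if $0<v(t)<\infty$ for all $t>0$, and if the probability
measures $\Theta^t=\Theta(\cdot\mid\cH>t)$ have the following property.
\begin{description}
\item[\rm(R)] Let $t,h>0$ and $p\ge1$ satisfy $\Theta^t(Z(t,t+h)=p)>0$. Under
$\Theta^t(\cdot\mid Z(t,t+h)=p)$, the unordered family of the subtrees above
level $t$ whose height exceeds $h$ has the same law as an unordered family of
$p$ independent trees with law $\Theta^h$.
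\end{description}
As in \cite{W}, these subtrees are not assumed to be independent of the part of
the tree below level $t$.

There are two families of examples. The first is indexed by the critical or
subcritical branching mechanisms
\begin{equation}\label{LK}
\psi(\lm)=\alpha\lm+\beta\lm^2+\int_{(0,\infty)}(e^{-\lm r}-1+\lm r)\,\pi(dr),
\end{equation}
with $\alpha,\beta\ge0$ and $\int(r\wedge r^2)\,\pi(dr)<\infty$, such that
\begin{equation}\label{Grey}
\int_1^\infty\frac{d\lm}{\psi(\lm)}<\infty .
\end{equation}
Condition (\ref{Grey}) says that the continuous-state branching process with
mechanism $\psi$ dies out almost surely \cite{Gr}. The genealogy of this
process is the $\psi$-L\'evy tree of Duquesne and Le Gall \cite{DLG}, whose
``law'' $\Theta_\psi$ is an infinite measure on $\T$.

The second family is indexed by a rate $a>0$ and a probability measure $\gamma$
on $\Z_+\setminus\{1\}$ with mean at most $1$. Start from one ancestor, and let
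each individual live for an exponential time with parameter $a$ and then be
replaced by a number of children with law $\gamma$, all these variables being
independent. Representing individuals by segments whose lengths are their
lifetimes, we obtain a random element of $\T$. We denote its law by
$\Theta_{a,\gamma}$.

\begin{theorem}[Weill]\label{infinite}
Every infinite regenerative measure on $\T$ is equal to $\Theta_\psi$ for some
function $\psi$ of the form {\rm(\ref{LK})} satisfying {\rm(\ref{Grey})}.
\end{theorem}

\begin{theorem}[Weill]\label{finite}
Every regenerative probability measure on $\T$ is equal to $\Theta_{a,\gamma}$
for some $a>0$ and some probability measure $\gamma$ on $\Z_+\setminus\{1\}$
with mean at most $1$.
\end{theorem}

The proof of Theorem \ref{infinite} in \cite{W} constructs a local time at each
level, regularizes the resulting process, and recognizes it as a
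continuous-state branching process through limit theorems of Lamperti and
Grimvall. It then identifies $\Theta$ by the invariance principle for
Galton-Watson trees of \cite{DLG}. Theorem \ref{finite} receives a separate
proof. Another approach, which also covers supercritical trees, comes from the
work of Duquesne and Winkel \cite{DW2}. They characterize L\'evy forests by the
fact that their leaf-length erasures are Galton-Watson forests. This rests on a
structure theorem and a convergence theorem for growing families of forests,
and to apply it to a regenerative tree one first needs a result of the type of
Theorem \ref{finite} for the erased trees. See also \cite{DW3} for an analogue
of Theorem \ref{finite} for trees carrying a measure.

Our proof attaches no stochastic process to $\Theta$. Property (R) immediately
gives a functional equation for $v$ (Lemma \ref{key}), from which we draw two
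conclusions: $\psi=-v'\circ v^{-1}$ is a branching mechanism (Proposition
\ref{mech}), and two regenerative measures with the same height tail coincide
(Proposition \ref{unique}). It is then enough to compare $\Theta$ with the
example which has the same height tail. Concerning L\'evy trees, we only need
to know that they are regenerative and what their height tail is.

Several ingredients are borrowed. The functional equation occurs in \cite{W},
where it serves to show that the local time does not vanish. The discrete trees
of section \ref{det} and their Galton-Watson structure are also due to Weill;
we prove what we need about them, without ordering them. Obtaining a branching
mechanism as a limit of difference quotients is classical for continuous-state
branching processes \cite{Si}, and Bernstein's theorem is used in \cite{DW1} to
extract a branching mechanism from a consistent family of offspring
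distributions. What we add is the observation that these analytic arguments
apply directly to $v$, and that nothing other than $v$ has to be identified.

Section \ref{prelim} contains the preliminaries. Theorem \ref{infinite} is
proved in section \ref{sec3}. The lemmas and propositions of that section hold
whatever the total mass, and they yield Theorem \ref{finite} in section
\ref{sec4}.

\section{Preliminaries}\label{prelim}

\subsection{Branching mechanisms}

We use two theorems of Bernstein (see \cite{F}, Sections XIII.4 and VII.2). A
smooth function $\varphi$ on $(0,\infty)$ with $(-1)^k\varphi^{(k)}\ge0$ for
all $k\ge0$ is the Laplace transform of a measure on $[0,\infty)$. A smooth
function $\varphi$ on $(0,1)$ with $\varphi^{(k)}\ge0$ for all $k\ge0$ has the
form $\varphi(z)=\sum_{k\ge0}b_kz^k$ with $b_k\ge0$.

For $c\in(0,\infty]$, let $\cC_c$ be the set of all smooth functions
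$f:(0,c)\to[0,\infty)$ such that
\[
f(0+)=0\qquad\hbox{and}\qquad(-1)^kf^{(k)}\ge0\quad\hbox{for every }k\ge2 .
\]
Such a function is convex and vanishes at $0+$. Hence $f(\lm)/\lm$ is
nondecreasing, and so is $f$.

\begin{lemma}\label{cone}
{\rm(i)} A finite pointwise limit of a sequence in $\cC_c$ belongs to $\cC_c$.

\noindent{\rm(ii)} Every $f\in\cC_\infty$ has the form {\rm(\ref{LK})}.

\noindent{\rm(iii)} If $f\in\cC_1$ is not identically zero, then
$f(1-z)=a(g(z)-z)$ for $z\in(0,1)$, where $a>0$ and $g$ is the generating
function of a probability measure $\gamma$ on $\Z_+\setminus\{1\}$ with mean at
most $1$.
\end{lemma}

\begin{pf}
(i) Let $f_n\to f$. The function $f(\lm)/\lm$ is nonnegative and nondecreasing,
so $f(0+)=0$. Being monotone, the $f_n$ are uniformly bounded on compact
subsets of $(0,c)$. For each $k\ge0$, the function $f_n^{(k)}$ is convex or
concave, so $f_n^{(k+1)}(\lm)$ lies between the slopes of its chords over
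$[\lm-\delta,\lm]$ and $[\lm,\lm+\delta]$. By induction on $k$, each sequence
$(f_n^{(k)})_n$ is therefore uniformly bounded on compact sets. By the
Arzel\`a-Ascoli theorem, all derivatives converge locally uniformly along a
subsequence. Thus $f$ is smooth and its derivatives have the required signs.

(ii) The function $f''$ is the Laplace transform of a measure on $[0,\infty)$,
which we write as $2\beta\delta_0(dr)+r^2\pi(dr)$. Integrating twice gives
(\ref{LK}) with $\alpha=f'(0+)\ge0$, and $f(1)<\infty$ gives
$\int(r\wedge r^2)\,\pi(dr)<\infty$.

(iii) Apply the second theorem of Bernstein to $z\mapsto f''(1-z)$ and
integrate twice. We get
\[
f(1-z)=q_0-az+\sum_{p\ge2}q_pz^p,\qquad 0<z<1,
\]
with $a\in\R$, $q_p\ge0$ for $p\ge2$, and $q_0=f(1-)\ge0$. Letting
$z\uparrow1$ shows that $a=\sum_{p\ne1}q_p$, which is positive because
$f\not\equiv0$. Since $f'\ge0$, we also have $\sum_{p\ge2}pq_p\le a$. Take
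$\gamma(p)=q_p/a$ for $p\ne1$.
\end{pf}

\subsection{Deterministic trees}\label{det}

In a rooted $\R$-tree, let $\sg\wedge\tau$ be the most recent common ancestor
of $\sg$ and $\tau$. Then $d(\sg,\tau)=|\sg|+|\tau|-2|\sg\wedge\tau|$, and two
points of level greater than $t$ lie in the same subtree above level $t$ if and
only if $|\sg\wedge\tau|>t$. A correspondence between $\cT$ and $\cT'$ is a set
$\cR\subset\cT\times\cT'$ which projects onto both factors. If it contains the
pair of roots, then (\cite{EPW}, Lemma 2.3)
\begin{equation}\label{dis}
d_{GH}(\cT,\cT')\le\frac12\sup\big\{|d(\sg,\tau)-d'(\sg',\tau')|:
(\sg,\sg'),(\tau,\tau')\in\cR\big\}.
\end{equation}
The point measure of the subtrees above a given level is a measurable function
of the tree. This is already implicit in the statement of (R); see \cite{DW2},
Section 2.2, for such measurability questions.

Let $\A$ be the countable set of finite rooted unordered discrete trees, up to
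isomorphism. We write $[\xi_1,\ldots,\xi_p]$ for the element of $\A$ obtained
by joining the roots of $\xi_1,\ldots,\xi_p$ to a new root. For $p=0$ this is
the tree with one vertex.

Let $\eps>0$ and $\cH(\cT)>\eps$. Following \cite{W}, we associate with $\cT$ a
discrete tree $\xi^\eps(\cT)\in\A$. Its root is $\cT$ itself. For $k\ge1$, its
vertices of generation $k$ are the subtrees of $\cT$ above level $k\eps$ whose
height exceeds $\eps$, and the parent of such a vertex is the unique vertex of
generation $k-1$ containing it. Generation $k$ is finite, and it is nonempty
exactly when $\cH(\cT)>(k+1)\eps$. If $\cT^1,\ldots,\cT^p$ are the vertices of
generation $1$, then $p=Z(\eps,2\eps)$ and
\begin{equation}\label{rec}
\xi^\eps(\cT)=[\xi^\eps(\cT^1),\ldots,\xi^\eps(\cT^p)].
\end{equation}
By (\ref{rec}) and induction on the number of vertices of $\xi$, the sets
\[
D^\eps_\xi=\{\cT\in\T:\cH(\cT)>\eps,\ \xi^\eps(\cT)=\xi\},\qquad\xi\in\A,
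\]
are measurable. They form a countable partition of $\{\cH>\eps\}$.

\begin{lemma}\label{diam}
Each set $D^\eps_\xi$ has diameter at most $5\eps$ for $d_{GH}$.
\end{lemma}

\begin{pf}
Let $\cT\in D^\eps_\xi$. A vertex $A$ of $\xi^\eps(\cT)$ is a rooted subtree of
$\cT$, and we denote its root by $\rho_A$. We make two observations.

First, every $\sg\in\cT$ is within distance $2\eps$ of some $\rho_A$. If
$|\sg|\le2\eps$, take $A=\cT$. Otherwise $(k+1)\eps<|\sg|\le(k+2)\eps$ for some
$k\ge1$, and we take the subtree above level $k\eps$ which contains $\sg$.

Second, let $A$ and $B$ be vertices of generations $k$ and $l$, whose most
recent common ancestor $C$ has generation $j$. Since $\rho_A,\rho_B\in C$, we
have $|\rho_A\wedge\rho_B|\ge j\eps$. If we had
$|\rho_A\wedge\rho_B|>(j+1)\eps$, then $k,l>j+1$, and $A$ and $B$ would have
the same ancestor in generation $j+1$, contrary to the choice of $C$. Hence
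\begin{equation}\label{dist}
(k+l-2j-2)\eps\le d(\rho_A,\rho_B)\le(k+l-2j)\eps .
\end{equation}

Now let $\cT'\in D^\eps_\xi$, and let $A\mapsto A'$ be an isomorphism between
the two discrete trees. Let $\cR$ be the set of pairs $(\sg,\sg')$ such that
$d(\sg,\rho_A)\le2\eps$ and $d'(\sg',\rho_{A'})\le2\eps$ for some $A$. By the
first observation, $\cR$ is a correspondence, and it contains the pair of
roots. By (\ref{dist}),
$|d(\rho_A,\rho_B)-d'(\rho_{A'},\rho_{B'})|\le2\eps$ for all $A,B$. So the
supremum in (\ref{dis}) is at most $2\eps+4\cdot2\eps=10\eps$.
\end{pf}

\subsection{L\'evy trees}\label{levy}

Let $\psi$ satisfy (\ref{LK}) and (\ref{Grey}). The measure $\Theta_\psi$ is
defined in \cite{DLG} as the ``law'' of the tree coded by an excursion of the
$\psi$-height process. We need only two of its basic properties.
\begin{description}
\item[\rm(L1)] We have $\Theta_\psi(\cH=0)=0$, and the height tail $v_\psi$ of
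$\Theta_\psi$ takes values in $(0,\infty)$ and is determined by
$\int_{v_\psi(t)}^\infty d\lm/\psi(\lm)=t$ (see \cite{DLG}, and Corollary 1.4.2
in \cite{DLGmon}).
\item[\rm(L2)] For every $t>0$ there is a finite random variable $L_t\ge0$ such
that, under $\Theta_\psi(\cdot\mid\cH>t)$ and given $L_t$, the subtrees above
level $t$ are the atoms of a Poisson measure with intensity $L_t\Theta_\psi$
(\cite{DLG}, Theorem 4.2).
\end{description}
Given their number, the atoms of a Poisson measure in a set of finite intensity
are independent and follow the normalized intensity on that set. For the set
$\{\cH>h\}$ in (L2), this law is $\Theta_\psi(\cdot\mid\cH>h)$ whatever the
value of $L_t>0$. Hence $\Theta_\psi$ is regenerative.

\section{Proof of Theorem \ref{infinite}}\label{sec3}

Let $\Theta$ be a regenerative measure with total mass $c\in(0,\infty]$. We
assume $c=\infty$ only in the last paragraph of this section. The height tail
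$v$ is nonincreasing. It satisfies $v(0+)=c$ because $\Theta(\cH=0)=0$, and it
tends to $0$ at infinity because $v(1)<\infty$ and compact trees have finite
height. For $t,h>0$, let $g_{t,h}$ be the generating function of $Z(t,t+h)$
under $\Theta^t$.

\begin{lemma}\label{key}
For all $t>0$ and $s\ge h>0$,
\begin{equation}\label{eq}
1-\frac{v(t+s)}{v(t)}=g_{t,h}\Big(1-\frac{v(s)}{v(h)}\Big).
\end{equation}
\end{lemma}

\begin{pf}
The left-hand side is $\Theta^t(\cH\le t+s)$. The event $\{\cH\le t+s\}$ occurs
if and only if each of the subtrees counted by $Z(t,t+h)$ has height at most
$s$. By (R), its conditional probability given $Z(t,t+h)=p$ is
$\Theta^h(\cH\le s)^p=(1-v(s)/v(h))^p$.
\end{pf}

\subsection{The branching mechanism derived from $\Theta$}

\begin{lemma}\label{regular}
The function $v$ is a differentiable decreasing bijection from $(0,\infty)$
onto $(0,c)$.
\end{lemma}

\begin{pf}
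Suppose that $v(s_1)=v(s_2)$ with $s_1<s_2$. Then (\ref{eq}) with $h=s_1$ gives
$v(t+s_1)=v(t+s_2)$ for all $t>0$, so that $v$ is periodic on $(s_1,\infty)$.
This is impossible for a positive function tending to $0$. Thus $v$ is strictly
decreasing.

Let $r>0$. A monotone function is differentiable almost everywhere, so $v$ is
differentiable at some $s\in(0,r)$. With $t=r-s$ and $h=s/2$, equation
(\ref{eq}) gives
\[
v(r+x)=v(t)-v(t)\,g_{t,h}\Big(1-\frac{v(s+x)}{v(h)}\Big),\qquad|x|<h .
\]
Since $g_{t,h}$ is smooth on $(0,1)$, the right-hand side is differentiable at
$x=0$. Hence $v$ is differentiable at $r$. In particular $v$ is continuous, and
its range is $(0,c)$.
\end{pf}

\begin{proposition}\label{mech}
The function $\psi=-v'\circ v^{-1}$ belongs to $\cC_c$ and is positive on
$(0,c)$. Moreover,
\begin{equation}\label{ode}
\int_{v(t)}^c\frac{d\lm}{\psi(\lm)}=t,\qquad t>0 .
\end{equation}
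\end{proposition}

\begin{pf}
For $t>0$ and $\lm=v(s)\in(0,c)$, set
\[
\psi_t(\lm)=\frac{v(s)-v(s+t)}{t}.
\]
Then $0\le\psi_t(\lm)\le\lm/t$, so $\psi_t(0+)=0$. For any $h>0$, equation
(\ref{eq}) reads
\[
t\,\psi_t(\lm)=\lm-v(t)+v(t)\,g_{t,h}\Big(1-\frac{\lm}{v(h)}\Big),
\qquad0<\lm<v(h).
\]
All derivatives of a generating function are nonnegative on $(0,1)$. Therefore
$\psi_t$ is smooth on $(0,v(h))$ and satisfies $(-1)^k\psi_t^{(k)}\ge0$ there
for every $k\ge2$. These intervals exhaust $(0,c)$ as $h\downarrow0$, so
$\psi_t\in\cC_c$. By Lemma \ref{regular}, $\psi_t\to\psi$ pointwise as
$t\downarrow0$, and Lemma \ref{cone} (i) gives $\psi\in\cC_c$.

If $\psi$ vanished at a point $v(s)$, then by monotonicity it would vanish on
$(0,v(s)]$, and $v$ would be constant on $[s,\infty)$. So $\psi>0$. Integrating
$-v'/\psi(v)=1$ over $[s,t]$ and letting $s\downarrow0$ gives (\ref{ode}).
\end{pf}

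\subsection{Identification of the measure $\Theta$}

\begin{proposition}\label{unique}
If $\Theta'$ is a regenerative measure with the same height tail $v$ as
$\Theta$, then $\Theta'=\Theta$.
\end{proposition}

\begin{pf}
Fix $\eps>0$, and let $\mu_\eps$ be the law of $Z(\eps,2\eps)$ under
$\Theta^\eps$. As $s$ ranges over $[\eps,\infty)$, the number $1-v(s)/v(\eps)$
ranges over $[0,1)$. So (\ref{eq}) with $t=h=\eps$ shows that $v$ determines
$g_{\eps,\eps}$, and hence $\mu_\eps$. If the root of $\xi\in\A$ has $p\ge0$
children, then (\ref{rec}) and (R) give
\[
\Theta^\eps(D^\eps_\xi)=\mu_\eps(p)
\sum_{\substack{(\xi_1,\ldots,\xi_p)\in\A^p\\ {}[\xi_1,\ldots,\xi_p]=\xi}}
\ \prod_{i=1}^p\Theta^\eps(D^\eps_{\xi_i}).
\]
By induction on the number of vertices of $\xi$, the function $v$ determines
all the masses $\Theta(D^\eps_\xi)=v(\eps)\Theta^\eps(D^\eps_\xi)$. In other
words, $\Theta(D^\eps_\xi)=\Theta'(D^\eps_\xi)$ for all $\eps$ and $\xi$.

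Now let $r>0$, let $F:\T\to\R$ be bounded and $1$-Lipschitz, and take
$\eps=r/n$ for an integer $n\ge1$. The set $\{\cH>r\}$ is the disjoint union of
those $D^\eps_\xi$ for which generation $n-1$ of $\xi$ is nonempty. Each of
these sets has the same mass under $\Theta$ and $\Theta'$, and $F$ varies by at
most $5\eps$ on it, by Lemma \ref{diam}. Consequently
\[
\Big|\int_{\{\cH>r\}}F\,d\Theta-\int_{\{\cH>r\}}F\,d\Theta'\Big|
\le\frac{5r}{n}\,v(r).
\]
Let $n\to\infty$. Since bounded Lipschitz functions determine a finite Borel
measure on a metric space, $\Theta$ and $\Theta'$ have the same restriction to
$\{\cH>r\}$. This holds for every $r>0$, and neither measure charges
$\{\cH=0\}$.
\end{pf}

Assume now that $c=\infty$. By Proposition \ref{mech} and Lemma \ref{cone}
(ii), the function $\psi=-v'\circ v^{-1}$ has the form (\ref{LK}), and
(\ref{ode}) implies (\ref{Grey}). The measure $\Theta_\psi$ is regenerative by
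section \ref{levy}, and comparing (L1) with (\ref{ode}) shows that its height
tail is $v$. Proposition \ref{unique} gives $\Theta=\Theta_\psi$, which proves
Theorem \ref{infinite}.\hfill$\square$

\section{Proof of Theorem \ref{finite}}\label{sec4}

Let $\Theta$ be regenerative with total mass $c=1$. By Proposition \ref{mech}
and Lemma \ref{cone} (iii), we have
\[
\psi(1-z)=a(g(z)-z),\qquad0<z<1,
\]
where $a>0$ and $g$ is the generating function of a probability measure
$\gamma$ on $\Z_+\setminus\{1\}$ with mean at most $1$. A population with this
offspring distribution has finite total progeny almost surely, so
$\Theta_{a,\gamma}$ is well defined. By Proposition \ref{unique}, it suffices
to check that $\Theta_{a,\gamma}$ is regenerative and that its height tail $w$
equals $v$.

Considering the lifetime of the ancestor, we see that $w(t)\ge e^{-at}$. Thus
$w>0$ and $\Theta_{a,\gamma}(\cH=0)=0$. The subtrees above level $t$ correspond
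to the individuals alive at time $t$. By the lack of memory of the exponential
law, they are, given their number, independent with law $\Theta_{a,\gamma}$.
Conditioning further on which of them have height greater than $h$ gives (R).
So $\Theta_{a,\gamma}$ is regenerative, and by Lemma \ref{regular} the function
$w$ is differentiable, with values in $(0,1)$ and $w(0+)=1$.

Finally, conditioning on the lifetime and the offspring of the ancestor yields
\[
1-w(t)=\int_0^tae^{-a(t-s)}\,g(1-w(s))\,ds .
\]
Differentiating, we get $-w'=a\,g(1-w)-a(1-w)=\psi(w)$. Hence
$\int_{w(t)}^1d\lm/\psi(\lm)=t$ for all $t>0$, and $w=v$ by (\ref{ode}). This
proves Theorem \ref{finite}.\hfill$\square$

\end{document}
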